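\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sys}{\mathrm{systems}}

\begin{document}
\title{Stochastic thermodynamics of a given controller: Optimal fluctuation relations for the detached entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under feedback, the detached entropy production of one half of a bipartite Markov chain obeys a fluctuation theorem whose right-hand side, the efficacy, depends on both halves. We fix only one half, a finite-state controller that may have memory, and determine exactly how far the fluctuations of the other half can be pushed. For every duration, the optimal exponential averages equal a sum of one-step increases of a R\'enyi divergence. They are approached by small systems obeying detailed balance. We also find the exact range of the efficacy and a necessary and sufficient condition for it to equal one for all systems, which allows for strong feedback. For time-independent irreducible controllers, a one-step formula gives the optimal large-deviation exponents of both tails. We specialize the results to measurement-feedback systems, sensors and hidden Markov models.
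\end{abstract}

\maketitle

\section{Introduction}

Feedback allows the entropy production of a subsystem to be negative on average, which is the working principle of information engines~\cite{Parrondo2015}. Often the measuring device is given, while the system attached to it is unknown or remains to be designed. One then wants to know which fluctuations the device permits.

Building on Crooks and Still~\cite{Crooks2019}, Ehrich and Engel~\cite{Ehrich2017} described such setups through the detached entropy production $\tilde\sigma_x$ of a bipartite Markov chain. They showed that
\begin{equation}\label{eq:EE}
 \av{e^{-\tilde\sigma_x}}=\gamma ,
\end{equation}
where $\gamma$ generalizes the efficacy of Sagawa and Ueda~\cite{Sagawa2012}. It equals one without feedback and is otherwise a path sum involving both subsystems. A right-hand side of one can be restored by adding transfer entropy~\cite{Sagawa2012,Ito2013}, information flow~\cite{Horowitz2014,Shiraishi2015}, or a term obtained from a backward experiment~\cite{Ashida2014,Potts2018}. Ruiz-Pino, Bellon and Prados~\cite{RuizPino2026} recently compared the three resulting second laws and found that none is always the best. All three corrections depend on the controlled system.

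Limits set by a device alone are known for the \emph{mean} work. They have been obtained for repeated measurements~\cite{Vinkler2016}, for a channel with a given Hamiltonian~\cite{Navascues2015,Faist2019}, and for agents interacting with a channel with memory~\cite{Fiderer2025}. Beyond the mean, R\'enyi divergences describe exponential averages of work for a fixed process~\cite{Ducuara2023} and for an optimized Szilard engine~\cite{Arcos2025}. Single-shot limits are known for feedback on a given state~\cite{Ji2025}, and error exponents are known for work extraction from independent copies of a state~\cite{Watanabe2026}.

To our knowledge, the optimal fluctuations have not been determined for a closed loop in which both parties have memory and the system may adapt to the entire past.

In this paper we (1) find the best possible bounds on exponential averages of $\tilde\sigma_x$ in terms of the controller alone, for every duration; (2) obtain the exact range of $\gamma$ and characterize the controllers for which $\gamma=1$ always; and (3) determine the optimal large-deviation exponents of both tails of $\tilde\sigma_x$.

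\section{Detached path probabilities for a given controller}

All state spaces are finite. A \emph{controller} has states $y\in\cY$ and inputs $a\in\cA$. It is specified by an initial distribution $\mu$ and by stochastic matrices $W_t^a(y,y')$, $t=1,\dots,T$, giving the probability of $y\to y'$ under input $a$.

A \emph{system} has an arbitrary finite set of states $x$, a map $a(x)\in\cA$ that says what the controller senses, an initial distribution $p_0(x|y)$, and transition probabilities $k_t(x'|x,y)$. External protocols enter through the index $t$. The state space may grow with $T$, so a system can contain hidden variables or a record of the past. Every finite bipartite chain of Ref.~\cite{Ehrich2017} has this form, with $a(x)=x$.

The two parts update alternately. A trajectory has probability $\mu(y_0)\,p_0(x_0|y_0)\,q_x\,q_y$, with the detached path probabilities
\begin{equation}
 q_x=\prod_{t=1}^T k_t(x_t|x_{t-1},y_t),\qquad
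 q_y=\prod_{t=1}^T W_t^{a(x_{t-1})}(y_{t-1},y_t).
\end{equation}
The reversed counterpart of $q_x$ is $\bar q_x=\prod_t k_t(x_{t-1}|x_t,y_t)$. We work with the negative of the detached entropy production~\cite{Ehrich2017},
\begin{equation}\label{eq:w}
 w\coloneqq-\tilde\sigma_x=\ln\frac{p_T(x_T|y_T)\,\bar q_x}{p_0(x_0|y_0)\,q_x},
\end{equation}
and call it the \emph{gain}. Here $p_T(x|y)$ is the final conditional distribution, chosen arbitrarily if $y$ has probability zero. Under detailed balance, $w=\beta Q_x-\Delta s_{x|y}$, where $Q_x$ is the heat taken from the reservoir and $\Delta s_{x|y}$ is the change in conditional entropy. The efficacy is
\begin{equation}\label{eq:gamma}
 \gamma\coloneqq\sum_{x_{0:T},\,y_{0:T}}\mu(y_0)\,q_y\;p_T(x_T|y_T)\,\bar q_x .
\end{equation}
Always $\av{e^w}\le\gamma$. Equation~\eqref{eq:EE} holds when every trajectory contributing to \eqref{eq:gamma} has positive forward probability.

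Distributions on $\cY$ are row vectors, and powers of vectors are taken componentwise. The R\'enyi divergence is
\begin{equation}
 D_\theta(g\|\nu)=\frac{1}{\theta-1}\ln\sum_y g(y)^\theta\,\nu(y)^{1-\theta},
\end{equation}
with the relative entropy as $D_1$. For $\theta>0$ it is nonnegative and nondecreasing in $\theta$, and it cannot increase when the same stochastic matrix acts on both arguments. It also satisfies $D_\theta\ge\frac12\min(\theta,1)\|g-\nu\|_1^2$ and $D_\theta\to D_1$ as $\theta\uparrow1$~\cite{vanErven2014}.

\section{Entropy production and optimal fluctuation relations}

We study $\av{e^{\lambda w}}$ for $\lambda<1$, $\lambda\ne0$, and set
\begin{equation}
 \theta\coloneqq\frac1{1-\lambda}.
\end{equation}
Positive $\lambda$ emphasizes large gains and negative $\lambda$ emphasizes shortfalls. To treat both signs together, we write $\preceq$ for $\le$ if $\lambda>0$ and for $\ge$ if $\lambda<0$. H\"older's inequality and its reverse form then read
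\begin{equation}\label{eq:H}
 \sum_i A_i^{1-\lambda}B_i^{\lambda}\preceq\Big(\sum_iA_i\Big)^{1-\lambda}\Big(\sum_iB_i\Big)^{\lambda}
\end{equation}
for $A_i,B_i\ge0$, where terms with $A_i=0$ are dropped on the left.

\subsection{Bound on exponential averages}\label{sec:bound}

For strictly positive distributions $\nu,\nu'$, let
\begin{equation}\label{eq:Delta}
 \Delta_{\theta,t}(\nu,\nu')\coloneqq\max_{a,\,g}\big[D_\theta(gW_t^a\|\nu')-D_\theta(g\|\nu)\big],
\end{equation}
where $g$ runs over all distributions on $\cY$. If $\nu$ and $\nu'$ are read as Gibbs states, this is the largest amount of R\'enyi free energy that one controller update can create. Taking $g=\nu$ shows that it is nonnegative. We optimize over the strictly positive references:
\begin{equation}\label{eq:K}
 K_T(\theta)\coloneqq\inf_{\nu_0,\dots,\nu_T}\Big[D_\theta(\mu\|\nu_0)+\sum_{t=1}^T\Delta_{\theta,t}(\nu_{t-1},\nu_t)\Big].
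\end{equation}

We now show that every system obeys
\begin{equation}\label{eq:bound}
 \frac1\lambda\ln\av{e^{\lambda w}}\le K_T(\theta).
\end{equation}
If $\lambda<0$ and $w=-\infty$ with positive probability, there is nothing to prove. Otherwise, keeping only terms of positive forward probability, define
\begin{subequations}
\begin{align}
 F_0(x,y)&=\mu(y)\,p_0(x|y)^{1-\lambda},\\
 G_t(x,y')&=\sum_yF_{t-1}(x,y)\,W_t^{a(x)}(y,y'),\\
 F_t(x',y)&=\sum_xG_t(x,y)\,k_t(x'|x,y)^{1-\lambda}\,k_t(x|x',y)^\lambda ,
\end{align}
\end{subequations}
so that $\av{e^{\lambda w}}=\sum_{x,y}F_T(x,y)\,p_T(x|y)^\lambda$. We follow the quantity
\begin{equation}
 Z_\nu[F]\coloneqq\sum_{x,y}\nu(y)^{1-\theta}F(x,y)^\theta
\end{equation}
through this recursion. Initially, $Z_{\nu_0}[F_0]=e^{(\theta-1)D_\theta(\mu\|\nu_0)}$.

In a controller step, $x$ is fixed and $F_{t-1}(x,\cdot)$ is a multiple of some distribution $g$. Since $\theta-1$ has the sign of $\lambda$, Eq.~\eqref{eq:Delta} gives
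\begin{equation}\label{eq:ystep}
 Z_{\nu_t}[G_t]\preceq e^{(\theta-1)\Delta_{\theta,t}(\nu_{t-1},\nu_t)}\,Z_{\nu_{t-1}}[F_{t-1}].
\end{equation}
In a system step, $y$ is fixed. Equation~\eqref{eq:H} with $A_x=G_t(x,y)^\theta k_t(x'|x,y)$ and $B_x=k_t(x|x',y)$ gives $F_t(x',y)^\theta\preceq\sum_xG_t(x,y)^\theta k_t(x'|x,y)$. Summation yields
\begin{equation}\label{eq:xstep}
 Z_{\nu_t}[F_t]\preceq Z_{\nu_t}[G_t].
\end{equation}
At the final time, Eq.~\eqref{eq:H} with $A=\nu_T^{1-\theta}F_T^\theta$ and $B=\nu_T(y)\,p_T(x|y)$ gives $\av{e^{\lambda w}}\preceq Z_{\nu_T}[F_T]^{1-\lambda}$. Chaining these inequalities and using $(\theta-1)(1-\lambda)=\lambda$ proves \eqref{eq:bound}.

\subsection{Reset systems}

A small class of systems suffices to reach the bound. A \emph{reset system} has the $2|\cA|$ states $x=(c,a)$, of which the controller senses $a$. The bit $c$ equals the time modulo two. Given strictly positive conditional distributions $\pi_t(a|y)$ and $r_t(a|y)$, we set $p_0((0,a)|y)=\pi_1(a|y)$ and
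\begin{equation}
 k_t\big((t,a')\big|(t-1,a),y\big)=\pi_{t+1}(a'|y),\qquad
 k_t\big((t-1,a)\big|(t,a'),y\big)=r_t(a|y),
\end{equation}
with first entries read modulo two. This kernel obeys detailed balance for the energies $\beta H=-\ln r_t(a|y)$ on layer $t-1$ and $\beta H=-\ln\pi_{t+1}(a|y)$ on layer $t$. It is a one-step version of the familiar quench followed by a quasistatic transformation~\cite{Horowitz2011}.

The final conditional distribution is $\pi_{T+1}$. Hence
\begin{equation}\label{eq:reset}
 w=\sum_{t=1}^T\ln\frac{r_t(a_{t-1}|y_t)}{\pi_t(a_{t-1}|y_{t-1})},\qquad
 \av{e^{\lambda w}}=\mu M_1\cdots M_T\mathbf 1,
\end{equation}
where $\mathbf 1$ is a column of ones and
\begin{equation}\label{eq:M}
 M_t(y,y')=\sum_a\pi_t(a|y)^{1-\lambda}\,W_t^a(y,y')\,r_t(a|y')^\lambda .
\end{equation}
Since $M_t$ is continuous in $\pi_t$, we may admit zeros in $\pi_t$ when computing suprema.

\subsection{Sharpness of the bound}

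We first consider arbitrary time-independent stochastic matrices $W^a$ and define
\begin{equation}\label{eq:C}
 C_\theta\coloneqq\inf_{\nu>0}\Delta_\theta(\nu,\nu)
 =\inf_{\nu>0}\,\max_{a,\,g}\big[D_\theta(gW^a\|\nu)-D_\theta(g\|\nu)\big].
\end{equation}
We claim that for every $\varepsilon>0$ there are conditional distributions $\pi\ge0$, $r>0$ and a nonzero vector $f\ge0$ for which the matrix \eqref{eq:M} satisfies
\begin{equation}\label{eq:growth}
 fM\succeq e^{\lambda(C_\theta-\varepsilon)}f
\end{equation}
componentwise. The argument is modeled on the duality between prices and growth in von Neumann's expanding economy~\cite{vonNeumann1945}.

Put $z=e^{(\theta-1)C_\theta}$ and consider the compact set of vectors $\operatorname{sgn}(\lambda)\,[(gW^a)^\theta-z\,g^\theta]$, with $a\in\cA$ and $g$ a distribution. Suppose its convex hull missed the nonnegative orthant. A separating hyperplane would give a nonnegative vector having a negative scalar product with every member of the set. By compactness this vector can be made strictly positive, and after rescaling it has the form $\nu^{1-\theta}$ for a distribution $\nu$. Then $\Delta_\theta(\nu,\nu)<C_\theta$, contradicting \eqref{eq:C}.

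Some convex combination is therefore nonnegative. Absorbing its weights, we obtain finitely many inputs $a_\ell$ and vectors $g_\ell\ge0$ with
\begin{equation}
 m'\coloneqq\sum_\ell(g_\ell W^{a_\ell})^\theta\succeq z\,m,\qquad m\coloneqq\sum_\ell g_\ell^\theta\ne0 .
\end{equation}
By adding labels with $g_\ell=0$, we may assume that every input occurs. Define
\begin{equation}
 f=m^{1-\lambda},\qquad \pi(\ell|y)=\frac{g_\ell(y)^\theta}{m(y)},\qquad
 r(\ell|y')=\frac{(g_\ell W^{a_\ell})(y')^\theta}{m'(y')},
\end{equation}
using the uniform distribution where a denominator vanishes. Since $f(y)\pi(\ell|y)^{1-\lambda}=g_\ell(y)$ and $1+\theta\lambda=\theta$,
\begin{equation}
 \sum_{\ell,y}f(y)\,\pi(\ell|y)^{1-\lambda}\,W^{a_\ell}(y,y')\,r(\ell|y')^\lambda
 =m'(y')^{1-\lambda}\succeq e^{\lambda C_\theta}f(y'),
\end{equation}
where terms with $(g_\ell W^{a_\ell})(y')=0$ are dropped. We next mix $r$, with weight $e^{-\varepsilon}$, with the uniform distribution. This makes $r$ positive and replaces $C_\theta$ by $C_\theta-\varepsilon$ in the inequality. Finally, we merge all labels with the same input by adding their probabilities. By \eqref{eq:H} this preserves the inequality, and \eqref{eq:growth} follows.

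To treat a finite duration and time-dependent matrices, we close the time axis into a ring. The ring controller has $T+2$ layers: a single state $*$ and copies of $\cY$ labeled $0,\dots,T$. It moves from $*$ to layer $0$ according to $\mu$, from layer $t-1$ to layer $t$ according to $W_t^a$, and from layer $T$ back to $*$. Hats denote quantities of the ring.

Let a reference $\hat\nu>0$ have layer masses $n_*,n_0,\dots,n_T$ and normalized restrictions $\nu_t$. Restricting $g$ to one layer shows that $\hat\Delta_\theta(\hat\nu,\hat\nu)$ is at least as large as each of the $T+2$ numbers
\begin{equation}
 D_\theta(\mu\|\nu_0)+\ln\frac{n_*}{n_0},\qquad
 \Delta_{\theta,t}(\nu_{t-1},\nu_t)+\ln\frac{n_{t-1}}{n_t},\qquad
 \ln\frac{n_T}{n_*}.
\end{equation}
The logarithms cancel in the sum, so $(T+2)\,\hat C_\theta\ge K_T(\theta)$.

Now apply \eqref{eq:growth} to the ring. If $f$ is nonzero on one layer, it is nonzero on the preceding layer when $\lambda>0$. It is nonzero on the following layer when $\lambda<0$, because no row of $\hat M$ vanishes. In both cases $f(*)>0$. Iterating once around the ring gives
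\begin{equation}
 \hat M^{T+2}(*,*)\succeq e^{\lambda(T+2)(\hat C_\theta-\varepsilon)} .
\end{equation}
By \eqref{eq:H}, the entries of $\hat M$ leaving $*$ are $\preceq\mu(y)$ and those entering $*$ are $\preceq1$. The other $T$ blocks are the matrices $M_t$ of a reset system. For this system, $\lambda^{-1}\ln\av{e^{\lambda w}}\ge K_T(\theta)-(T+2)\varepsilon$ by \eqref{eq:reset}. Together with \eqref{eq:bound}, we have shown that for every controller, every $T$, and every $\lambda<1$, $\lambda\neq0$,
\begin{equation}\label{eq:main}
 \boxed{\;\sup_{\sys}\ \frac1\lambda\ln\av{e^{-\lambda\tilde\sigma_x}}=K_T\Big(\frac1{1-\lambda}\Big).\;}
\end{equation}
The supremum is unchanged if it is restricted to reset systems.

\subsection{Range of the efficacy}\label{sec:eff}

At $\lambda=1$ the optimization reduces to a recursion. Let $f_0^\pm=\mu$ and
\begin{equation}\label{eq:rec}
 f_t^+(y)=\max_a\,(f^+_{t-1}W_t^a)(y),\qquad
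 f_t^-(y)=\min_a\,(f^-_{t-1}W_t^a)(y),\qquad
 \gamma^\pm\coloneqq\sum_yf_T^\pm(y).
\end{equation}
Summing \eqref{eq:gamma} in chronological order gives $\gamma=\sum_{x,y}p_T(x|y)F_T(x,y)$, where now $F_0(x,y)=\mu(y)$ and
\begin{equation}
 F_t(x',y')=\sum_xk_t(x|x',y')\sum_yF_{t-1}(x,y)\,W_t^{a(x)}(y,y').
\end{equation}
The outer sum is an average. By induction, $f_t^-(y)\le F_t(x,y)\le f_t^+(y)$, and therefore
\begin{equation}\label{eq:range}
 \boxed{\;\gamma^-\le\gamma\le\gamma^+ .\;}
\end{equation}
Reset systems approach either end as $r_t(\cdot|y)$ concentrates on the input selected in \eqref{eq:rec}. By continuity they take every value in between.

The total mass of $f_t^+$ is at least that of $f_{t-1}^+$, with equality exactly when $f_{t-1}^+W_t^a$ does not depend on $a$. If equality holds at all times, then $f_t^+=f_t^-$. Consequently,
\begin{equation}\label{eq:criterion}
 \gamma=1\text{ for all systems}\iff
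 \mu W_1^{a_1}\cdots W_t^{a_t}\text{ is independent of }a_1,\dots,a_t\text{ for all }t\le T .
\end{equation}
The condition concerns only the one-time distributions of the controller under fixed input sequences. It is strictly weaker than the absence of feedback used in Ref.~\cite{Ehrich2017}, as Sec.~\ref{sec:memory} shows.

\subsection{Long times and large deviations}\label{sec:long}

In this subsection the matrices $W^a$ are time independent and \emph{irreducible}, by which we mean that the transitions with $\min_aW^a(y,y')>0$ form a strongly connected graph. This covers any controller that moves on a fixed strongly connected network with input-dependent probabilities.

For a reset system with time-independent $\pi$ and $r$, the matrix $M$ is then irreducible. Let $e^{\Lambda(\lambda)}$ be its Perron root. The right Perron vector is positive, so $M^T\mathbf 1$ lies between two positive multiples of $e^{T\Lambda}\mathbf 1$, uniformly in $T$. Multiplying \eqref{eq:growth} by this vector gives $\Lambda(\lambda)/\lambda\ge C_\theta-\varepsilon$ for the $\pi$ and $r$ constructed there. In the other direction, we may choose all $\nu_t$ equal in \eqref{eq:K}. Hence
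\begin{equation}\label{eq:rate}
 \lim_{T\to\infty}\frac{K_T(\theta)}T=\sup_{\pi,r}\frac{\Lambda(\lambda)}{\lambda}=C_\theta .
\end{equation}

By Jensen's inequality, $\lambda^{-1}\ln\av{e^{\lambda w}}$ is nondecreasing in $\lambda$, and $\av w$ lies between its values for negative and positive $\lambda$. Appendix~\ref{app:cont} shows that $C_\theta$ is continuous at $\theta=1$. Thus $C_\theta$ is nondecreasing, and $C_1$ is the largest mean gain per step. We write $C_0=\lim_{\theta\downarrow0}C_\theta\ge0$.

For any $\theta>0$, we have $C_\theta=0$ if and only if the matrices $W^a$ share a stationary distribution. Such a distribution is positive by irreducibility, and choosing it as $\nu$ gives $\Delta_\theta(\nu,\nu)=0$. Conversely, $\Delta_\theta(\nu,\nu)\ge\max_aD_\theta(\nu W^a\|\nu)$. If $C_\theta=0$, any limit point of a minimizing sequence is therefore stationary for every $a$.

The same one-step quantity controls the tails. Define
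\begin{equation}\label{eq:E}
 E(R)\coloneqq\sup_{\lambda<1}\lambda\,\big[R-C_{1/(1-\lambda)}\big].
\end{equation}
This function is convex, finite for $R>C_0$, infinite for $R<C_0$, and positive for $R\ne C_1$. Only $\lambda\ge0$ matters when $R>C_1$, and only $\lambda\le0$ when $R<C_1$. We find
\begin{subequations}\label{eq:tails}
\begin{align}
 \lim_{T\to\infty}-\frac1T\ln\,\sup_{\sys}\Pr(w\ge TR)&=E(R)\qquad\text{for }R>C_1,\label{eq:upper}\\
 \lim_{T\to\infty}-\frac1T\ln\,\inf_{\sys}\Pr(w\le TR)&=E(R)\qquad\text{for }R<C_1,\ R\neq C_0 .\label{eq:lower}
\end{align}
\end{subequations}
The first line gives the best chance of exceeding the largest mean gain. The second gives the highest reliability with which a smaller gain can be secured.

One half of each statement follows from Markov's inequality, which bounds the probability by $e^{-\lambda TR}\av{e^{\lambda w}}$. For \eqref{eq:upper} we take $\lambda>0$ and use \eqref{eq:bound}. For \eqref{eq:lower} we take $\lambda<0$ and use a nearly optimal reset system. By \eqref{eq:rate}, both lower limits are at least $E(R)$. The opposite inequalities are proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

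Equations~\eqref{eq:main}, \eqref{eq:range}, \eqref{eq:criterion} and \eqref{eq:tails} are our general results. We next evaluate them for particular controllers.

\section{Special cases}

\subsection{Measurement-feedback systems}

If each measurement overwrites the previous one, then $W^a(y,y')=W(y'|a)$. The output $gW^a$ does not depend on $g$, so the maximum in \eqref{eq:Delta} is attained at $g=\nu$. For every $T$ we obtain
\begin{equation}
 K_T(\theta)=TC_\theta,\qquad C_\theta=\inf_\nu\max_aD_\theta\big(W(\cdot|a)\,\|\,\nu\big).
\end{equation}
This is the R\'enyi capacity of the measurement channel~\cite{Csiszar1995}. For $W>0$, Eq.~\eqref{eq:tails} applies. The function $E(R)$ is then the sphere-packing exponent of coding theory below the Shannon capacity, and Arimoto's strong-converse exponent above it. The efficacy ranges between
\begin{equation}
 \gamma^-=\Big[\sum_y\min_aW(y|a)\Big]^T\quad\text{and}\quad\gamma^+=\Big[\sum_y\max_aW(y|a)\Big]^T .
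\end{equation}
The first bracket is the Doeblin coefficient of the channel. The logarithm of the second is its maximal leakage~\cite{Issa2020}.

\subsection{Sensors and hidden Markov models}

If $x$ is a sensor or a noisy observation of $y$, then $W_t^a$ does not depend on $a$. We get $\gamma^\pm=1$, which recovers the detached fluctuation theorem of Ref.~\cite{Ehrich2017}.

For hidden Markov models, that work also found $\av{e^{i_y}}=1$ for the information flow
\begin{equation}
 i_y=\sum_{t=1}^T\ln\frac{p(x_{t-1}|y_t)}{p(x_{t-1}|y_{t-1})} .
\end{equation}
Our derivations extend this relation to arbitrary feedback. Sections~\ref{sec:bound} and~\ref{sec:eff} use only the normalization of the reversed kernels. We may therefore replace $k_t(x_{t-1}|x_t,y_t)$ in $\bar q_x$ by the posterior $p(x_{t-1}|y_t)\,k_t(x_t|x_{t-1},y_t)/p(x_t|y_t)$, which turns $w$ into $i_y$. For every bipartite chain in which all trajectories have positive probability, this gives
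\begin{equation}
 \frac1\lambda\ln\av{e^{\lambda i_y}}\le K_T(\theta),\qquad\gamma^-\le\av{e^{i_y}}\le\gamma^+ .
\end{equation}

\subsection{Controllers with memory}\label{sec:memory}

With memory, $C_\theta$ is no longer a communication capacity. Let $y,a=\pm1$, let $\mu$ be uniform, and let the controller move to $y'=ay$ with probability $1-\epsilon$ and to $-ay$ otherwise, where $0<\epsilon<1/2$. For independent uniform inputs, the transfer entropy per step is $\ln2+\epsilon\ln\epsilon+(1-\epsilon)\ln(1-\epsilon)$, which can be close to one bit. Both matrices nevertheless preserve the uniform distribution. Hence $\gamma=1$ for every system, and $C_\theta=0$ for every $\theta$.

\subsubsection*{Example}

Consider a two-state controller that keeps its state with probability $\eta<1$. Otherwise it measures $a=\pm1$ with error probability $0<\epsilon<1/2$. The mean $\bar y$ of its state changes as
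\begin{equation}
 \bar y\mapsto\eta\,\bar y+ab,\qquad b=(1-\eta)(1-2\epsilon).
\end{equation}
Summing \eqref{eq:rec} over $y$ gives $\gamma^\pm=(1\pm b)^T$.

For $\theta\neq1$, the condition $\Delta_\theta(\nu,\nu)\le c$ is a family of homogeneous linear inequalities for $\nu^{1-\theta}$. The family is invariant under flipping $y$ and $a$. Adding a solution to its mirror image shows that the uniform reference is optimal. At $\theta=2$ this gives $e^{C_2}=\max_{|\bar y|\le1}[1+(\eta\bar y+b)^2]/(1+\bar y^2)$, the square of the largest singular value of the nonnegative matrix $W^a$. For uniform $\mu$, every system therefore obeys
\begin{equation}
 \av{e^{-\tilde\sigma_x/2}}\le\left[\frac{\sqrt{(1+\eta)^2+b^2}+\sqrt{(1-\eta)^2+b^2}}{2}\right]^T ,
\end{equation}
and the base cannot be lowered. At fixed $\eta$ the base exceeds one only at order $b^2$. Equation~\eqref{eq:EE} and Jensen's inequality give the base $\sqrt{1+b}$, even when the exact value of $\gamma^+$ is supplied.

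\section{Discussion}

The results rest on an asymmetry between the two updates. The system moves at fixed $y$, so it cannot create R\'enyi free energy, whatever energies are assigned to the controller states. This is Eq.~\eqref{eq:xstep}. All gain must be supplied by the controller step, Eq.~\eqref{eq:ystep}, and the least generous assignment of energies gives the exact limit. Hidden variables, long records and broken detailed balance in the system bring no advantage.

Our treatment is limited to finite state spaces and discrete time. The nearly optimal systems are externally driven and depend on $\lambda$ or $R$. They also respond to the full controller state. If part of that state is inaccessible, the bounds remain valid but need not be sharp. The long-time results assume irreducibility, and \eqref{eq:lower} leaves out the single rate $R=C_0$.

The fluctuation theorems of Refs.~\cite{Sagawa2012,Ito2013,Shiraishi2015,Ashida2014,Potts2018} use the statistics of a particular system and can say more about that system. Equation~\eqref{eq:main} shows that no bound on these exponential averages that depends only on the controller can improve on $K_T$, however it is derived. For a single matrix and a prescribed Gibbs state, $\Delta_1(\nu,\nu)$ is the distillable work of Navascu\'es and Garc\'ia-Pintos~\cite{Navascues2015} and the thermodynamic capacity of Faist, Berta and Brand\~ao~\cite{Faist2019}. The rate $C_1$ is also close in spirit to the work capacity of Fiderer \emph{et al.}~\cite{Fiderer2025}, whose agent may overwrite the register it reads. Those quantities describe typical yields, whereas \eqref{eq:main} and \eqref{eq:tails} describe finite durations and rare events.

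The connection between exponential averages and R\'enyi quantities is known from Refs.~\cite{Ducuara2023,Arcos2025}. A single memoryless round of our problem is closely related to betting with side information~\cite{Bleuler2020,Ducuara2022}. The exponent \eqref{eq:E} has the same Legendre form as the one found by Watanabe \emph{et al.}~\cite{Watanabe2026} for independent copies of a state. The new ingredient is the quantity \eqref{eq:C}, together with the proof that it is exact against all adaptive systems. The sufficiency part of \eqref{eq:criterion} is analogous to the validity of the Jarzynski equality under unital maps~\cite{Rastegin2013}.

Two problems remain open. One is the exact limit when part of the controller is hidden from the system. The other is the limit for autonomous systems obeying detailed balance, which have no external protocol to rely on.

\section{Conclusion}

We determined the optimal exponential averages of the detached entropy production that a finite Markov controller permits, together with the exact range of the efficacy. For time-independent irreducible controllers, the one-step quantity $C_\theta$ fixes the largest mean gain and the optimal exponents of both tails. It vanishes exactly when the controller has a stationary distribution that no input can change.

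\appendix

\section{Continuity at $\theta=1$}\label{app:cont}

The assumptions of Sec.~\ref{sec:long} hold in all appendices.

For $\nu>0$, the function $D_\theta(g\|\nu)$ is jointly continuous in $(\theta,g,\nu)$. Hence $\Delta_\theta(\nu,\nu)$ is continuous in $(\theta,\nu)$, and $\limsup_{\theta\to1}C_\theta\le C_1$.

Now let $\theta_n\to1$ realize the lower limit, and choose $\nu_n$ with $\Delta_{\theta_n}(\nu_n,\nu_n)\le C_{\theta_n}+1/n$. These numbers are bounded. Along a subsequence, $\nu_n\to\nu$. If $\nu$ had a zero, irreducibility would give a transition with $W^a(y,y')>0$ and $\nu(y)>0=\nu(y')$. Let $g$ be concentrated on $y$. Then $D_{\theta_n}(g\|\nu_n)=-\ln\nu_n(y)$ stays bounded, while for every $\theta'<1$,
\begin{equation}
 \liminf_nD_{\theta_n}(gW^a\|\nu_n)\ge D_{\theta'}(gW^a\|\nu).
\end{equation}
The right-hand side tends to $D_1(gW^a\|\nu)=\infty$ as $\theta'\uparrow1$, a contradiction. Thus $\nu>0$, and $\lim_nC_{\theta_n}=\Delta_1(\nu,\nu)\ge C_1$.

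\section{Systems that attain the upper tail}\label{app:upper}

We use two standard results. The minimax theorem~\cite{Fan1953} allows the exchange of $\min_u$ and $\sup_v$ for a real function that is convex and continuous in $u$ on a compact convex set, and concave in $v$ on a convex set. The G\"artner--Ellis theorem~\cite{Dembo1998} applies when $\Lambda(\lambda)=\lim_TT^{-1}\ln\av{e^{\lambda w}}$ is finite and differentiable on $\mathbb R$. For $R_*=\Lambda'(\lambda_*)$ and $\varepsilon>0$, it gives
\begin{equation}\label{eq:GE}
 \Pr\big(w\ge T(R_*-\varepsilon)\big)\ge e^{-T[\lambda_*R_*-\Lambda(\lambda_*)]-o(T)} .
\end{equation}

Let $\mathcal L$ be the set of finite convex combinations of the functions $\Lambda$ of time-independent reset systems with $\pi,r>0$. Its members are convex, vanish at zero, and are analytic on $\mathbb R$ because Perron roots are simple. Each member is the limiting cumulant generating function of a reset system that uses the pairs $(\pi,r)$ in succession, for the corresponding fractions of the time. This follows from the two-sided bound on powers of $M$ in Sec.~\ref{sec:long}.

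By \eqref{eq:rate}, $\sup_{\Lambda\in\mathcal L}[\Lambda(\lambda)-\lambda R]\ge-E(R)$ for $0\le\lambda<1$. This extends to $\lambda=1$ because $\Lambda(1)\ge\Lambda(\lambda)/\lambda$ for $0<\lambda<1$. The minimax theorem then provides a single $\Lambda\in\mathcal L$ with
\begin{equation}
 \max_{0\le\lambda\le1}\,[\lambda R-\Lambda(\lambda)]\le E(R)+\varepsilon .
\end{equation}
Let $\lambda_*$ be a maximizer, $R_*=\Lambda'(\lambda_*)$ and $d=\max(R-R_*,0)$. We have $R_*\ge R$ if $\lambda_*=0$, $R_*=R$ if $0<\lambda_*<1$, and $R_*\le R$ if $\lambda_*=1$. In all cases, $\lambda_*R_*+d=\lambda_*R$.

Add to this system an independent two-state spin that the controller does not sense. The spin starts in its upper state with probability $e^{-T(d+\varepsilon)}/2$ and is resampled uniformly at every step. By \eqref{eq:w}, starting in that state adds $T(d+\varepsilon)$ to the gain. Combining this with \eqref{eq:GE} gives
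\begin{equation}
 \Pr(w\ge TR)\ge e^{-T[E(R)+2\varepsilon]-o(T)},
\end{equation}
which completes the proof of \eqref{eq:upper}. An increasingly biased spin also shows that $\av{e^{\lambda w}}$ is unbounded for $\lambda>1$, which is why that range is excluded from \eqref{eq:main}.

\section{No system can suppress the lower tail further}\label{app:lower}

We must treat $C_0<R<C_1$. The plan is to replace the controller by a nearby one under which the gain is typically at most $TR$. Choosing a R\'enyi order adaptively in successive blocks is an idea of Augustin, worked out by Nakibo\u{g}lu~\cite{Nakiboglu2018} for coding over memoryless channels with feedback. Here we combine it with a reversed controller and with randomization between neighboring orders.

\subsection{Auxiliary controllers}

Fix $\rho>0$, $\theta=1/(1+\rho)$, a reference $\nu>0$ and an input $a$. Put $c=\Delta_\theta(\nu,\nu)$ and
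\begin{equation}
 N(y,y')=W^a(y,y')\,\big[e^{c}\,\nu(y')/\nu(y)\big]^\rho .
\end{equation}
Substitute $h\propto\nu^{1-\theta}g^\theta$ in the definition of $c$. For every distribution $h$ this gives
\begin{equation}
 1\le\sum_{y'}\Big[\sum_yh(y)^{1/\theta}N(y,y')\Big]^\theta
 =\max_U\sum_{y,y'}h(y)\,N(y,y')^\theta\,U(y|y')^{1-\theta}.
\end{equation}
The maximum runs over conditional distributions, and the equality is the sharp form of H\"older's inequality. The last sum is linear in $h$ and concave in $U$. By the minimax theorem and compactness, there is a $U^a$ with $\sum_{y'}N(y,y')^\theta\,U^a(y|y')^{1-\theta}\ge1$ for all $y$.

Normalizing the summand over $y'$ defines a stochastic matrix with $V^a(y,y')\le N(y,y')^\theta\,U^a(y|y')^{1-\theta}$. Wherever $V^a>0$, the corresponding entries of $W^a$ and $U^a$ are positive, and
\begin{equation}\label{eq:pointwise}
 \ln\frac{V^a(y,y')}{W^a(y,y')}+\rho\ln\frac{V^a(y,y')}{U^a(y|y')}\le\rho\Big[c+\ln\frac{\nu(y')}{\nu(y)}\Big].
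\end{equation}

\subsection{Adaptive choice of the order}

Fix $R'\in(C_0,R)$ and $\delta>0$. Let $\rho_j=j\delta$ and $\theta_j=1/(1+\rho_j)$. For $j\ge1$, construct $V_j,U_j$ from a reference $\nu_j$ with $c_j\coloneqq\Delta_{\theta_j}(\nu_j,\nu_j)\le C_{\theta_j}+1/j$. For $j=0$, take $V_0=W$, $U_0$ uniform and $c_0=0$. Choose $J\ge1$ so large that $c_J<R'$. By \eqref{eq:E},
\begin{equation}\label{eq:grid}
 \rho_j(c_j-R')\le E(R')+\delta,\qquad j=0,\dots,J.
\end{equation}

Take any system and divide time into blocks of $n$ steps. In a block with label $j$, the controller uses $V_j$ in place of $W$, while the system keeps its kernels. Let $L$ and $S$ be the sums of $\ln(V_j/W)$ and $\ln(V_j/U_j)$ over the block. Summing \eqref{eq:pointwise} gives
\begin{equation}\label{eq:block}
 L\le\rho_j(nc_j-S)+B,
\end{equation}
where $B=\max_{1\le j\le J}\max_y\rho_j\ln[1/\nu_j(y)]$ depends neither on $n$ nor on the system. For $j=0$ the inequality is trivial.

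Given the state $(x,y)$ at the start of a block, let $ne_j$ be the mean of $S$ under label $j$. Since $U_j\le1$, and entropies on $\cY$ are at most $\ln|\cY|$, we have $e_j\ge-\ln|\cY|$. The mean of $L$ is a relative entropy and hence nonnegative. Equation~\eqref{eq:block} therefore gives $e_J\le c_J+B/(n\rho_J)$, which is below $R'$ for large $n$.

The label is chosen as follows. If $e_0\le R'$, we take label $0$. Otherwise let $j+1$ be the first label with $e_{j+1}\le R'$. We take label $j+1$ with probability $\tau$ and label $j$ with probability $1-\tau$, where $(1-\tau)e_j+\tau e_{j+1}=R'$.

In both cases the conditional mean of $S$ is at most $nR'$. The average of $\rho\,(R'-e)$ over the label is zero in the first case and $\delta\tau(R'-e_{j+1})$ in the second. By \eqref{eq:grid} and \eqref{eq:block}, the conditional mean of $L/n$ is at most
\begin{equation}
 E'\coloneqq E(R')+\delta\,(1+R'+\ln|\cY|)+B/n .
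\end{equation}
A final incomplete block receives label $0$.

Let $\mathbb Q$ be the resulting law of labels and trajectory. Let $\mathbb P$ be the original law, with labels drawn by the same rule but without effect on the dynamics. Their log-likelihood ratio is the sum of $L$ over the blocks, so
\begin{equation}\label{eq:KL}
 D_1(\mathbb Q\|\mathbb P)\le TE' .
\end{equation}

\subsection{Gain under the modified dynamics}

Let $S_{\rm tot}$ be the sum of $S$ over all blocks. We keep the original function $w$ of the trajectory, including its original $p_T$. In the $\mathbb Q$-average of $e^{w-S_{\rm tot}}$, the factors $p_0$, $q_x$ and $V$ cancel. Bounding $\mu$ and the label probabilities by one leaves
\begin{equation}\label{eq:auxIFT}
 \av{e^{w-S_{\rm tot}}}_{\mathbb Q}\le\sum_{\rm labels}\ \sum_{x_{0:T},\,y_{0:T}}p_T(x_T|y_T)\prod_{t=1}^TU_{j(t)}^{a(x_{t-1})}(y_{t-1}|y_t)\,k_t(x_{t-1}|x_t,y_t)\le|\cY|\,(J+1)^{T/n}.
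\end{equation}
Here $j(t)$ is the label in force at step $t$, and the trajectory is summed in the order $y_0,x_0,y_1,x_1,\dots$, ending with $x_T$ and $y_T$.

Put $\xi=(R-R')/3$ and take $n$ so large that $\ln(J+1)\le n\xi$. Markov's inequality and \eqref{eq:auxIFT} give $\mathbb Q(w-S_{\rm tot}>2T\xi)\le|\cY|e^{-T\xi}$. The block sums $S$ are bounded independently of the system, and those of complete blocks have conditional means at most $nR'$. Chebyshev's inequality for the centered sums, which form a martingale, gives $\mathbb Q(S_{\rm tot}>T(R'+\xi))\to0$. Hence $\mathbb Q(w\le TR)\to1$, uniformly over all systems.

Coarse-graining the relative entropy to this event yields
\begin{equation}
 D_1(\mathbb Q\|\mathbb P)\ge-\mathbb Q(w\le TR)\,\ln\mathbb P(w\le TR)-\ln2 .
\end{equation}
With \eqref{eq:KL}, we obtain
\begin{equation}
 \limsup_{T\to\infty}-\frac1T\ln\inf_{\sys}\Pr(w\le TR)\le E' .
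\end{equation}
Now let $n\to\infty$, then $\delta\to0$, and finally $R'\uparrow R$. The function $E$ is convex and finite on $(C_0,\infty)$, and therefore continuous at $R$. This completes the proof of \eqref{eq:lower}.

\end{document}
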